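\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Mbf}{\mathbf{M}}
\newcommand{\FI}{\mathbf{FI}}
\newcommand{\FN}{\mathbf{FN}}
\newcommand{\Irm}{\mathrm{I}}
\newcommand{\Nrm}{\mathrm{N}}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\cur}[1]{[\![#1]\!]}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The Complexity of Plateau's Problem]{On the Complexity of Plateau's Problem for Integral Currents}
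\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This work shows that Plateau's problem for integral $k$-currents in Euclidean space $\R^d$ is NP-hard whenever $2\leq k\leq d-2$. In particular, it is NP-hard to compute the least area bounded by a simple closed polygon in $\R^4$, and it is coNP-hard to recognise area-minimising surfaces made of unit squares. When the ambient dimension is part of the input, even approximation within some fixed factor is NP-hard. When it is fixed, we give a quasi-polynomial approximation scheme.
\end{abstract}

\maketitle

\section{Introduction}

By the work of Federer and Fleming \cite{FF}, every integral cycle of positive dimension in Euclidean space bounds an integral current of least mass. Their proof rests on compactness, and it does not say how much work is needed to find a minimiser, or to verify that a given surface is one. The present paper addresses these questions.

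Let $2\leq k\leq d$. We write $\Irm_k(\R^d)$ and $\Nrm_k(\R^d)$ for the spaces of compactly supported integral and normal $k$-currents, and $\Mbf$ for the mass. The \textbf{integral} and \textbf{real filling volumes} of a $(k-1)$-cycle $T$ are
\begin{align*}
\FI(T)&:=\inf\{\Mbf(R):R\in\Irm_k(\R^d),\ \partial R=T\},\\
\FN(T)&:=\inf\{\Mbf(R):R\in\Nrm_k(\R^d),\ \partial R=T\}.
\end{align*}
A current $V\in\Irm_k(\R^d)$ is \textbf{area-minimising} if $\Mbf(V)=\FI(\partial V)$.

The extreme dimensions are well understood. For $k=1$ the analogous problem is minimum-cost matching, and for $k=d$ there is only one filling. For $k=d-1$ one has $\FI=\FN$ \cite{Fed74}, so the problem is convex. Algorithms in this case were given by Parks \cite{Parks} and by Sullivan \cite{Sullivan}, who reduced the approximation of minimisers to network flows. In the remaining range $2\leq k\leq d-2$, the examples of L.~C.~Young \cite{LCYoung}, Morgan \cite{Morgan}, and White \cite{White84} show that $\FI$ and $\FN$ can differ; see \cite{RYoung,Filling} for quantitative work on this discrepancy. These examples show that the convex relaxation is not exact, but they do not exclude other efficient methods.

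Hardness is known for discrete versions of the problem, through the work of Agol, Hass, and Thurston \cite{AHT}, Dunfield and Hirani \cite{DH}, Chen and Freedman \cite{CF}, and Borradaile, Maxwell, and Nayyeri \cite{BMN}; see \cite{DHK} for tractable cases. In these results, an ambient complex is part of the input and all competitors are confined to it. In Plateau's problem, the input is the boundary alone and competitors may pass anywhere in $\R^d$. To our knowledge, the complexity of this problem has been open throughout the range $2\leq k\leq d-2$.

A \textbf{lattice chain} is a finite integer combination of oriented faces, all of one dimension, of the unit cubes with vertices in $\Z^d$. In our hardness results, all coordinates and coefficients may be written in unary. Our first result is the following:

\begin{theorem}\label{tm:Fixed}
Fix $k$ and $d$ with $2\leq k\leq d-2$. Given a lattice $k$-chain $V$ in $\R^d$ with coefficients in $\{0,\pm1\}$, it is NP-hard to distinguish between the cases
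\begin{align*}
\FI(\partial V)&\leq\Mbf(V)-1, & \FI(\partial V)&=\Mbf(V).
\end{align*}
Moreover, deciding whether $V$ is area-minimising is coNP-hard.
\end{theorem}

Unless $\mathrm{NP}=\mathrm{coNP}$, there is therefore no generalisation of calibrations which provides every area-minimising lattice chain with a short, efficiently verifiable certificate. Computing the least area remains hard when the boundary is a single curve:

\begin{theorem}\label{tm:Polygon}
Given a simple closed polygon $\Gamma$ with vertices in $\Z^4$, it is NP-hard to compute $\FI(\Gamma)$ with additive error at most $1$. Unless $\mathrm{P}=\mathrm{NP}$, no algorithm computes $\FI(\Gamma)$ within a factor $1+\varepsilon$ in time polynomial in the input size and $1/\varepsilon$.
\end{theorem}

We next consider a fixed relative error. Here the answer depends on whether the ambient dimension is allowed to grow.

\begin{theorem}\label{tm:High}
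For every $k\geq2$ there is $\varepsilon_0>0$ with the following property: Given $d$ and a lattice $(k-1)$-cycle $T$ in $\R^d$, it is NP-hard to compute $\FI(T)$ within a factor $1+\varepsilon_0$.
\end{theorem}

\begin{theorem}\label{tm:Scheme}
Fix $2\leq k\leq d$ and $\varepsilon>0$. There is an algorithm which, given $n\geq2$ and a lattice $(k-1)$-cycle $T$ in $[0,n]^d$ with $\Mbf(T)\leq n$, returns an integral polyhedral chain $P$ with
\begin{align*}
\partial P&=T, & \Mbf(P)&\leq(1+\varepsilon)\FI(T).
\end{align*}
Its running time is at most $C_\varepsilon\exp(C(\log n)^{2d})$, where $C$ depends only on $d$, and $C_\varepsilon$ only on $d$ and $\varepsilon$.
\end{theorem}

This picture resembles the one for the Euclidean travelling salesman problem \cite{Papa,Trevisan,Arora}. It falls short of it in one respect: we do not obtain a polynomial running time in Theorem \ref{tm:Scheme}. We also give no explicit bound for $C_\varepsilon$.

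All three hardness results come from a construction in Section \ref{s:Half}. We cover about half of each cell of a cubical complex by thin stripes, so that subtracting the whole cell hardly changes the mass. This device goes back to the alternating bands in L.~C.~Young's example (see the account in \cite{RYoung}). Our main observation is that every filling must spend the entire mass of the stripes in small disjoint cylinders around them. This confines minimisers to a neighbourhood of the complex and restricts their multiplicities, which lets us encode combinatorial problems in Section \ref{s:Hard}. Theorem \ref{tm:Scheme} is proved in Section \ref{s:Scheme}, by a recursive dissection in the spirit of Arora \cite{Arora}.

\section{Preliminaries}

We use \cite[Chapter 4]{Fed69} as our reference for currents. The mass measure of $R$ is denoted by $\|R\|$, and $\omega_k$ is the volume of the unit ball in $\R^k$. Logarithms are taken to base $2$.

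\subsection{Cells and Boxes}
A \textbf{$j$-cell} is a closed $j$-dimensional face of a cube $v+[0,1]^d$ with $v\in\Z^d$. We call $1$-cells edges and $2$-cells squares. A set $F$ of oriented cells is always finite and contains no cell with both orientations. We write $\cur{F}$ for the sum of its cells, $\supp F$ for their union, and $\#F$ for their number. A \textbf{box} is a product of compact intervals, possibly degenerate, with integer endpoints.

\subsection{Filling Volumes}
We shall use three known results. The first combines the existence theorem with the monotonicity formula (see \cite[4.2.17, 5.4.3, 5.4.5]{Fed69}).

\begin{proposition}\label{pp:Min}
Let $T\in\Irm_{k-1}(\R^d)$ be a cycle. Then there is $R\in\Irm_k(\R^d)$, supported in the convex hull of $\supp T$, with $\partial R=T$ and $\Mbf(R)=\FI(T)$. If $p\in\supp R$ and the open ball $B(p,r)$ does not meet $\supp T$, then
\[
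\|R\|(B(p,r))\geq\omega_kr^k.
\]
\end{proposition}

The second is the deformation theorem \cite{FF} for a current whose boundary already lies in the skeleton, and so is not moved (see also \cite[Theorem 10.3.3]{Epstein} and \cite[Section 2]{RYoung}).

\begin{proposition}\label{pp:Deform}
Let $S\in\Irm_j(\R^d)$ be supported in a box $Q$ and suppose that $\partial S$ is a lattice chain. Then there are a lattice $j$-chain $\tilde S$ in $Q$ and $W\in\Irm_{j+1}(\R^d)$ with
\begin{align*}
S&=\tilde S+\partial W, & \Mbf(\tilde S)+\Mbf(W)&\leq C\,\Mbf(S),
\end{align*}
where $C$ depends only on $d$.
\end{proposition}

The third consists of strict polyhedral approximation with fixed boundary, for which we refer to Bonicatto, Rindler, and Turnbull \cite[Section 3.3]{BRT}, and Federer's theorem on multiples \cite[5.8]{Fed74} (see also \cite[Section 5.2]{BRT}).

\begin{proposition}\label{pp:Poly}
Let $T$ be a lattice $(k-1)$-cycle.
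\begin{enumerate}
\item For $\varepsilon>0$, there is an integral polyhedral chain $P$ with $\partial P=T$ and $\Mbf(P)\leq\FI(T)+\varepsilon$.
\item We have $\FI(mT)/m\to\FN(T)$ as $m\to\infty$.
\end{enumerate}
\end{proposition}

\section{Half-Covered Complexes}\label{s:Half}

In this section, we associate to a set of oriented cells a current whose failure to be area-minimising detects the cycles contained in that set.

\subsection{The Construction}
Let $F$ be a set of oriented $k$-cells in $\R^d$, at most $D$ of which share any vertex, and let $F_0\subset F$ be a set of \textbf{marked} cells. Take an integer $B\geq2$ and a positive multiple $L$ of $4B$, and set
\begin{align*}
b&:=B^{-k}, & \ell&:=1/L\leq1/8.
\end{align*}
For each $\sigma\in F$, we translate, permute, and reflect the standard coordinates to obtain \textbf{local coordinates} $(x,y)\in\R^k\times\R^{d-k}$ in which $\sigma=[-\frac12,\frac12]^k\times\{0\}$ with its standard orientation. If $\sigma$ is marked, its \textbf{core} is the concentric subcube of side $1/B$, which has volume $b$.

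Divide $\sigma$ into $L^k$ cubes of side $\ell$. Such a cube is a \textbf{tile} if it does not meet the relative boundary of $\sigma$ and is not contained in a core. The \textbf{covered half} of the tile with centre $(c,0)$ is its intersection with $\{x_1\leq c_1\}$. Let $V$ be the sum of all cores and all covered halves, each oriented like the cell containing it, and define the \textbf{gain}
\[
g:=\Mbf(V)-\FI(\partial V)\geq0.
\]
Dilation by $2L$ turns $V$ into a lattice chain with coefficients in $\{0,\pm1\}$.

\begin{proposition}\label{pp:Transfer}
Let $\eta>0$ and suppose that
\begin{equation}\label{Small}
b\,\bigl(16^kD/\omega_k+2^{k+1}\bigr)\leq\eta.
\end{equation}
Then the following conclusions hold:
\begin{enumerate}
\item If $F'\subset F$ and $\partial\cur{F'}=0$, then
\[
g\geq b\,\#(F'\cap F_0)-2k\ell\,\#F.
\]
\item There are $E,F'\subset F$ with
\begin{align*}
\#E&\leq\eta\,\#F_0, & \supp\partial\cur{F'}&\subset\supp E, & g&\leq b\,\#\bigl((F'\cup E)\cap F_0\bigr).
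\end{align*}
\end{enumerate}
\end{proposition}

Notice that \eqref{Small} does not involve $d$. Before giving the proof, we record an elementary observation. Suppose that $0<r<\frac12$ and that a point $p$ has local coordinates $(x,y)$ with respect to $\sigma$. Then
\begin{equation}\label{Unique}
|x|_\infty<\tfrac12-r,\quad|y|_\infty<\tfrac12\quad\Longrightarrow\quad\dist(p,\tilde\sigma)>r\ \text{ for all $k$-cells $\tilde\sigma\neq\sigma$}.
\end{equation}
Indeed, a $k$-cell is given by fixing $d-k$ coordinates at integers and confining the others to unit intervals. If it lies within distance $r$ of $p$, then its fixed coordinates must be the $y$-coordinates, and the integers and intervals must be those of $\sigma$.

To the tile with centre $(c,0)$ we attach the open \textbf{cylinder}
\[
\mathcal C:=\bigl\{(x,y):(x_1-c_1)^2+|y|^2<\ell^2/4,\ \ |x_j-c_j|<\ell/2\ \text{ for $2\leq j\leq k$}\bigr\}.
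\]
Its points satisfy $|x|_\infty<\frac12-\ell$ and have distance less than $\ell/2$ from $\sigma$. It follows from \eqref{Unique} that the cylinders are pairwise disjoint, and that each of them meets $\supp F$ exactly in the relative interior of its tile.

\begin{lemma}\label{lm:Cylinder}
Let $R\in\Irm_k(\R^d)$ satisfy $\partial R=\partial V$. Then $\|R\|(\mathcal C)\geq\ell^k/2=\|V\|(\mathcal C)$ for every cylinder $\mathcal C$.
\end{lemma}

\begin{proof}
The map $\phi:\R^d\to\R^k$ given by
\[
\phi(x,y):=\Bigl(\sqrt{(x_1-c_1)^2+|y|^2},\,x_2-c_2,\dotsc,x_k-c_k\Bigr)
\]
is $1$-Lipschitz, and $\mathcal C=\phi^{-1}((-\ell/2,\ell/2)^k)$. The current $\phi_*(R-V)$ is a compactly supported $k$-cycle in $\R^k$, so it vanishes. Restricting it to $(-\ell/2,\ell/2)^k$ yields
\[
\phi_*(R\res\mathcal C)=\phi_*(V\res\mathcal C).
\]
The left-hand side has mass at most $\|R\|(\mathcal C)$. The right-hand side has mass $\ell^k/2$, because $\phi$ is an isometry on the covered half of the tile.
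\end{proof}

\subsection{Proof of Proposition \ref{pp:Transfer}}

\begin{proof}[Proof of conclusion (1)]
For $\sigma\in F$ we have
\[
2\|V\|(\sigma)=(1-2\ell)^k+b\,\mathbf 1_{F_0}(\sigma)\geq1-2k\ell+b\,\mathbf 1_{F_0}(\sigma).
\]
The current $V-\cur{F'}$ has the same boundary as $V$, and so
\[
g\geq\Mbf(V)-\Mbf(V-\cur{F'})=\sum_{\sigma\in F'}\bigl(2\|V\|(\sigma)-1\bigr)\geq b\,\#(F'\cap F_0)-2k\ell\,\#F.\qedhere
\]
\end{proof}

\begin{proof}[Proof of conclusion (2)]
Let $R$ be the minimiser from Proposition \ref{pp:Min} with boundary $\partial V$. By Lemma \ref{lm:Cylinder}, the measure
\[
\nu:=\|R\|-\sum_{\mathcal C}\frac{\|V\|(\mathcal C)}{\|R\|(\mathcal C)}\,\|R\|\res\mathcal C
\]
is non-negative. It agrees with $\|R\|$ outside the cylinders, and
\begin{equation}\label{Total}
\nu(\R^d)=\Mbf(R)-\bigl(\Mbf(V)-b\,\#F_0\bigr)=b\,\#F_0-g\leq b\,\#F_0.
\end{equation}

We first count the cells near which $R$ leaves the complex. Set
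\begin{align*}
N&:=\{p\in\R^d:\dist(p,\supp F)<1/8\},\\
X&:=\{p\in\supp R:\dist(p,\supp F)=1/8\}.
\end{align*}
Call $\sigma\in F$ \emph{bad} if it lies at distance $1/8$ from a point of $X$, and \emph{good} otherwise. For $p\in X$, the ball $B(p,1/16)$ meets neither the cylinders nor $\supp\partial R$. Proposition \ref{pp:Min} therefore gives $\nu(B(p,1/16))\geq16^{-k}\omega_k$. Let $X_0\subset X$ be a maximal set of points at mutual distances at least $1/8$. The corresponding balls are disjoint, so \eqref{Total} yields $\#X_0\leq16^kb\,\#F_0/\omega_k$. Every bad cell lies within distance $1/4$ of some $p\in X_0$. All cells within this distance of $p$ contain any lattice point nearest to $p$, so at most $D$ of them belong to $F$. Hence
\begin{equation}\label{Bad}
\#\{\text{bad cells}\}\leq16^kD\,b\,\#F_0/\omega_k.
\end{equation}

We now assign a multiplicity to each good cell. Let $\psi:\R\to\R$ be the continuous function which, for each $m\in\Z$, equals $m$ on $[m-\frac14,m+\frac14]$ and is affine on $[m+\frac14,m+\frac34]$. Let $\Psi:\R^d\to\R^d$ apply $\psi$ to each standard coordinate. Then $\Psi$ maps the closed $1/8$-neighbourhood of any cell into that cell. Define
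\begin{align*}
Z&:=V-R, & P&:=\Psi_*(Z\res N).
\end{align*}
The current $P$ is integer-rectifiable and supported in $\supp F$. Since $Z$ is a cycle, the boundary of $Z\res N$ is supported in $\supp Z\cap\partial N\subset X$. It follows that
\begin{equation}\label{BdryP}
\supp\partial P\subset\Psi(X)\subset\supp\{\text{bad cells}\}.
\end{equation}
By the constancy theorem, $P$ has a constant multiplicity $m_\sigma\in\Z$ on each good cell $\sigma$.

In the local coordinates of $\sigma\in F$, set
\begin{align*}
\sigma^\circ&:=(-\tfrac14,\tfrac14)^k, & U_\sigma&:=\sigma^\circ\times\{|y|<\tfrac18\}.
\end{align*}
By \eqref{Unique}, the sets $U_\sigma$ are pairwise disjoint, and $U_\sigma$ consists of those points of $N$ which $\Psi$ sends to the relative interior of $\sigma$. On $U_\sigma$ we have $\Psi(x,y)=(2x,0)$. Thus, if $\sigma$ is good, the pushforward of $Z\res U_\sigma$ under $(x,y)\mapsto x$ has constant multiplicity $m_\sigma$ on $\sigma^\circ$. Let $\chi\in\{0,1\}$ denote the multiplicity of $V$. Since $R=V-Z$ and orthogonal projections do not increase mass,
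\begin{equation}\label{Project}
\|R\|(U_\sigma)\geq\int_{\sigma^\circ}|\chi-m_\sigma|\,\mathrm dx.
\end{equation}
As $L$ is a multiple of $4$, each cylinder is either contained in $U_\sigma$ or disjoint from it. Therefore
\begin{equation}\label{Local}
\begin{aligned}
\nu(U_\sigma)&=\|R\|(U_\sigma)-t_\sigma,\\
t_\sigma&:=\|V\|(U_\sigma)-b\,\mathbf 1_{F_0}(\sigma)\leq2^{-k-1}.
\end{aligned}
\end{equation}
Combining \eqref{Project} and \eqref{Local}, we find for good cells that
\begin{align}
\nu(U_\sigma)&\geq2^{-k-1} &&\text{if $m_\sigma\notin\{0,1\}$},\label{Range}\\
\nu(U_\sigma)&\geq b &&\text{if $m_\sigma=0$ and $\sigma\in F_0$}.\label{Zero}
\end{align}

Let $E$ consist of the bad cells and the good cells with $m_\sigma\notin\{0,1\}$, and let $F'$ consist of the good cells with $m_\sigma=1$. The bound on $\#E$ follows from \eqref{Bad}, \eqref{Range}, \eqref{Total}, and \eqref{Small}. The current $P-\cur{F'}$ is supported in $\supp E$, so \eqref{BdryP} gives $\supp\partial\cur{F'}\subset\supp E$. Finally, \eqref{Total} and \eqref{Zero} yield
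\[
b\,\#F_0-g\geq b\,\#\bigl(F_0\setminus(F'\cup E)\bigr),
\]
which is the required bound on $g$.
\end{proof}

\section{Hardness Results}\label{s:Hard}

\subsection{Thickened Complexes}
We shall encode combinatorial problems by sets of squares and then raise the dimension by taking products. Let $Y$ be a set of oriented squares in some $\R^r$ and let $A$ be a set of oriented edges there, which we call \textbf{free}. Set $I:=[0,1]^{k-1}$, give its facets the boundary orientation, and fix one facet $f_0$. The \textbf{thickening} of $(Y,A)$ is the following set of oriented $k$-cells in $\R^{r+k-1}$:
\[
F:=\{s\times f:s\in Y,\ f\text{ a facet of }I\}\cup\{e\times I:e\in A\}.
\]

\begin{lemma}\label{lm:Thick}
Let $F$ be the thickening of $(Y,A)$.
\begin{enumerate}
\item Suppose that $Y'\subset Y$ and $\partial\cur{Y'}=\cur{A'}$ for some $A'\subset A$. Then there is $F'\subset F$ with $\partial\cur{F'}=0$ and $s\times f_0\in F'$ for all $s\in Y'$.
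\item Take $F'\subset F$ and set $Y':=\{s\in Y:s\times f_0\in F'\}$. Let $e$ be an oriented edge such that $e\times f_0$ is not contained in $\supp\partial\cur{F'}$. Then the coefficient of $e$ in $\partial\cur{Y'}$ belongs to $\{0,1\}$ if $e$ is free, and vanishes if neither $e$ nor $-e$ is free.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), notice that the cycle
\[
\partial(\cur{Y'}\times I)=\cur{A'}\times I+\cur{Y'}\times\partial I
\]
is a sum of distinct cells of $F$. For (2), the only cells of $F$ which can have $e\times f_0$ as a face are $e\times I$ and the cells $s\times f_0$ with $e\subset s$. We have $\partial(e\times I)=\partial e\times I-e\times\partial I$. Hence the coefficient of $e\times f_0$ in $\partial\cur{F'}$ equals the coefficient of $e$ in $\partial\cur{Y'}$ minus $\mathbf 1_{F'}(e\times I)$. By assumption, this difference is zero.
\end{proof}

\subsection{Fixed Dimension}
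An instance of \textsc{Exact Cover} consists of subsets $S_1,\dotsc,S_q$ of $S_0:=\{1,\dotsc,m\}$. It is solvable if some of them partition $S_0$. Deciding solvability is NP-complete \cite{Karp}.

Given an instance, we construct $(Y,A)$ in $\R^3$. For $1\leq j\leq m$, define edges and squares by
\begin{align*}
e_{ij}&:=\{i\}\times[2j,2j+1]\times\{0\} &&(0\leq i\leq q),\\
s_{ij}&:=[i,i+1]\times[2j,2j+1]\times\{0\} &&(0\leq i<q).
\end{align*}
With the product orientations, $\partial s_{ij}$ is the sum of $e_{i+1,j}-e_{ij}$ and two edges parallel to the first axis. For $0\leq i\leq q$, let $Y_i$ be the set of squares in the comb
\[
\{i\}\times\Bigl(\bigl([2,2m+1]\times[1,2]\bigr)\cup\bigcup_{j\in S_i}\bigl([2j,2j+1]\times[0,1]\bigr)\Bigr).
\]
Give all squares of $Y_i$ the same orientation, chosen so that the edges $e_{ij}$ with $j\in S_i$ occur in $\partial\cur{Y_i}$ with sign $\epsilon_i$, where $\epsilon_0:=1$ and $\epsilon_i:=-1$ for $i\geq1$. Let $Y$ consist of the squares $s_{ij}$ and the squares of all combs. The free edges are those which occur in some $\partial s_{ij}$ or $\partial\cur{Y_i}$, with the orientation they have there, except for the edges $\pm e_{ij}$. Each free edge occurs in exactly one of these boundaries.

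\begin{lemma}\label{lm:Cover}
Let $F$ be the thickening of $(Y,A)$ and fix a square $s_*\in Y_0$. The instance is solvable if and only if there is $F'\subset F$ with $\partial\cur{F'}=0$ and $s_*\times f_0\in F'$.
\end{lemma}

\begin{proof}
Consider a chain
\begin{equation}\label{Chain}
\sum_{i=0}^q a_i\cur{Y_i}+\sum_{i=0}^{q-1}\sum_{j=1}^m u_{ij}s_{ij},\qquad a_i,u_{ij}\in\{0,1\}.
\end{equation}
With the convention $u_{-1,j}=u_{qj}=0$, the coefficient of $e_{ij}$ in its boundary is
\begin{equation}\label{Balance}
u_{i-1,j}-u_{ij}+\epsilon_ia_i\mathbf 1_{S_i}(j).
\end{equation}

Suppose that a partition of $S_0$ has been chosen. Set $a_0:=1$ and, for $i\geq1$, let $a_i=1$ exactly when $S_i$ is chosen. Let $u_{ij}=1$ exactly when $j$ lies in none of the chosen sets among $S_1,\dotsc,S_i$. Then \eqref{Balance} vanishes for all $i,j$, so the boundary of \eqref{Chain} is a sum of distinct free edges. Lemma \ref{lm:Thick}(1) now provides $F'$.

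Conversely, let $F'$ be given and define $Y'$ as in Lemma \ref{lm:Thick}(2). An interior edge of a comb is not free and lies in exactly two squares of $Y$, so $Y'$ contains both of these squares or neither. Since each comb is connected through such edges, $\cur{Y'}$ has the form \eqref{Chain}, with $a_0=1$. The edges $\pm e_{ij}$ are not free either, so \eqref{Balance} vanishes. Summing it over $i$ gives $\sum_{i=1}^qa_i\mathbf 1_{S_i}(j)=1$ for every $j$. Hence the instance is solvable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm:Fixed}]
Given an instance of \textsc{Exact Cover}, regard the set $F$ from Lemma \ref{lm:Cover} as lying in $\R^{k+2}\subset\R^d$, and mark only the cell $s_*\times f_0$. We can take $D=3^d$. Fix $B$ so that \eqref{Small} holds with $\eta=1/2$, let $L$ be the least multiple of $4B$ with $L\geq4k\,\#F/b$, and construct $V$ as in Section \ref{s:Half}.

If the instance is solvable, then Lemma \ref{lm:Cover} and Proposition \ref{pp:Transfer}(1) give $g\geq b/2$. Conversely, suppose that $g>0$ and apply Proposition \ref{pp:Transfer}(2). Since $\#E\leq1/2$, the set $E$ is empty. Thus $\cur{F'}$ is a cycle and $F'$ contains the marked cell, so the instance is solvable by Lemma \ref{lm:Cover}.

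Finally, we dilate $V$ by $2L$. This produces a lattice chain with coefficients in $\{0,\pm1\}$. Its gain is zero for unsolvable instances and at least $(2L)^kb/2\geq1$ for solvable ones. As $k$ and $d$ are fixed, its mass and coordinates are polynomially bounded in $m$ and $q$, and it can be written down in polynomial time.
\end{proof}

\subsection{Simple Closed Polygons}

\begin{proof}[Proof of Theorem \ref{tm:Polygon}]
Take the chain from the preceding proof with $k=2$ and $d=4$, dilate it by $2$, and call the result $V$. Its gain is either zero or at least $4$. Decompose $\partial V$ into closed lattice walks, and join each of them to the origin by a lattice path traversed once in each direction. This gives a closed walk $v_1,\dotsc,v_M$ with unit steps which equals $\partial V$ as a current, where $M\geq4$ is polynomially bounded.

For $\lambda\in\N$, set
\[
w_j:=v_j+\lambda^{-1}(j,j^2,j^3,0).
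\]
Given four distinct indices $j_0,\dotsc,j_3$, form the determinant of the first three coordinates of the vectors $w_{j_i}-w_{j_0}$ for $i=1,2,3$. This is a cubic polynomial in $\lambda^{-1}$ whose leading coefficient is a non-zero Vandermonde determinant. By trying at most $3M^4+1$ values, we can therefore find an integer $\lambda\in[4M^4,7M^4]$ for which any four of the points $w_j$ are affinely independent. The closed polygon $\Gamma_0$ with vertices $w_1,\dotsc,w_M$ is then simple.

Each vertex has moved by at most $2M^3/\lambda$, and each side of $\Gamma_0$ has length at most $2$. The affine homotopy from the walk to $\Gamma_0$ thus has area at most $4M^4/\lambda\leq1$. It follows that $\FI(\Gamma_0)\geq\Mbf(V)-1$ for unsolvable instances, and that $\FI(\Gamma_0)\leq\Mbf(V)-3$ for solvable ones.

Let $\Gamma$ be the dilation of $\Gamma_0$ by $\lambda$. Its vertices are polynomially bounded lattice points, and the two cases are now separated by $2\lambda^2>2$. This proves the first assertion. The second follows because $\FI(\Gamma)$ is polynomially bounded, so that an inverse polynomial relative error gives additive error at most $1$.
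\end{proof}

\subsection{Unbounded Dimension}
Let $\alpha(G)$ denote the largest size of an independent set in a graph $G$. We shall use the following fact \cite{BK}: There is $\gamma>0$ such that it is NP-hard to compute $\alpha(G)$ with additive error at most $\gamma n$ for graphs with $n$ vertices and maximum degree at most $3$.

\begin{proof}[Proof of Theorem \ref{tm:High}]
Let $G$ be such a graph on $\{1,\dotsc,n\}$. Colour its edges greedily with colours in $\{1,\dotsc,5\}$ so that adjacent edges have different colours. Let $z_1,\dotsc,z_n$ be the standard basis of $\R^n$. For a vertex $u$, let $Y_u$ consist of the oriented squares in $\R^n\times\R$ which make up
\[
\cur{2z_u,z_u}\times\cur{2,11}+\sum_{uv\text{ an edge}}\cur{z_u,z_u+z_v}\times\cur{2c_{uv},2c_{uv}+1},
\]
where $c_{uv}$ is the colour of $uv$. Each $Y_u$ is a coherently oriented comb whose interior edges lie in exactly two squares. The combs $Y_u$ and $Y_v$ are disjoint unless $uv$ is an edge of $G$. In that case they meet exactly in
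\[
e_{uv}:=\{z_u+z_v\}\times\cur{2c_{uv},2c_{uv}+1},
\]
which has coefficient $+1$ in the boundary of both. Let $Y:=\bigcup_uY_u$, let the free edges be those occurring in some $\partial\cur{Y_u}$, and let $F$ be the thickening in $\R^{n+k}$. For each $u$, mark one cell $s_u\times f_0$ with $s_u\in Y_u$. Both $D$ and $\#F/n$ are bounded by a constant $C_k$.

Set $\eta:=\gamma/8$. Choose $B$ so that \eqref{Small} holds, and then $L$ so that $2k\ell C_k\leq b\eta$. These choices depend only on $k$. Construct $V$ as in Section \ref{s:Half}. The boundary of the union of the combs of an independent set is a sum of distinct free edges. Lemma \ref{lm:Thick}(1) and Proposition \ref{pp:Transfer}(1) therefore give
\begin{equation}\label{Lower}
g\geq b\,(\alpha(G)-\eta n).
\end{equation}

For the reverse estimate, take $E$ and $F'$ from Proposition \ref{pp:Transfer}(2), and define $Y'$ as in Lemma \ref{lm:Thick}(2). Call $u$ \emph{clean} if $\supp Y_u\times I$ does not meet $\supp E$. Each cell of $F$ meets at most four of these sets, so at most $4\eta n$ vertices are not clean. Let $J$ be the set of clean vertices whose marked cell belongs to $F'$. Applying Lemma \ref{lm:Thick}(2) to interior edges shows that $Y_u\subset Y'$ for $u\in J$. If $u,v\in J$ were adjacent, then $e_{uv}$ would have coefficient $2$ in $\partial\cur{Y'}$, contrary to the same lemma. Hence $J$ is independent, and
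\begin{equation}\label{Upper}
g\leq b\,\#\bigl((F'\cup E)\cap F_0\bigr)\leq b\,(\alpha(G)+4\eta n).
\end{equation}

By \eqref{Lower} and \eqref{Upper}, we have $|g/b-\alpha(G)|\leq\gamma n/2$. The mass $\Mbf(V)\leq C_kn$ is known exactly. An approximation of $\FI(\partial V)$ within a factor $1+\varepsilon_0$ thus determines $\alpha(G)$ with error at most $\gamma n/2+\varepsilon_0C_kn/b$. It remains to take $\varepsilon_0:=\gamma b/(2C_k)$ and to let $T$ be the dilation of $\partial V$ by $2L$.
\end{proof}

\section{Approximation in Fixed Dimension}\label{s:Scheme}

In this section, $C$ denotes a constant depending only on $d$ which may change from line to line. All lattice cycles have dimension $k-1$.

\subsection{Boxes of Bounded Size}
We begin by showing that finitely many surfaces suffice to fill all lattice cycles in a fixed box almost optimally, however large their coefficients are.

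\begin{lemma}\label{lm:List}
Take $s_0\in\N$ and $\varepsilon>0$. There are integral polyhedral $k$-chains $P_1,\dotsc,P_q$ whose boundaries are lattice cycles, and positive rational weights $w_i\geq\Mbf(P_i)$, with the following property: For every lattice cycle $T$ in $[0,s_0]^d$, there are integers $m_i\geq0$ with
\begin{align*}
T&=\sum_{i=1}^qm_i\,\partial P_i, & \sum_{i=1}^qm_iw_i&\leq(1+\varepsilon)\FI(T).
\end{align*}
\end{lemma}

\begin{proof}
Let $\delta>0$ be small. The lattice cycles in $[0,s_0]^d$ form a full lattice $\Lambda$ in the finite-dimensional space which they span. On this space $\FN$ is a norm, and $\FN\leq\FI$ on $\Lambda$. Choose non-zero $G_1,\dotsc,G_r\in\Lambda$ such that the convex hull of the points $G_i/\FN(G_i)$ contains the ball of radius $1/(1+\delta)$ about the origin. By Proposition \ref{pp:Poly}(2), we can replace each $G_i$ by a multiple to ensure that $\FI(G_i)\leq(1+\delta)\FN(G_i)$. Set
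\begin{align*}
K_1&:=\sum_{i=1}^r\FN(G_i), & K_2&:=\max\{\FI(G):G\in\Lambda,\ \FN(G)\leq K_1\},
\end{align*}
and let $\Lambda_0$ be the finite set of $G\in\Lambda$ with $\FN(G)\leq\max\{K_1,K_2/\delta\}$.

Take $T\in\Lambda\setminus\Lambda_0$. We can write $T=\sum_i\lambda_iG_i$ with $\lambda_i\geq0$ and $\sum_i\lambda_i\FN(G_i)\leq(1+\delta)\FN(T)$. The remainder $T':=T-\sum_i\lfloor\lambda_i\rfloor G_i$ belongs to $\Lambda$ and satisfies $\FN(T')\leq K_1$. Consequently,
\[
\FI(T')+\sum_{i=1}^r\lfloor\lambda_i\rfloor\FI(G_i)\leq K_2+(1+\delta)^2\FN(T)\leq\bigl(\delta+(1+\delta)^2\bigr)\FI(T).
\]
Thus every $T\in\Lambda$ is a sum of elements of $\Lambda_0$ whose integral filling volumes add up to at most $(\delta+(1+\delta)^2)\FI(T)$. For each non-zero $G\in\Lambda_0$, Proposition \ref{pp:Poly}(1) provides a polyhedral filling and a rational weight between its mass and $(1+\delta)\FI(G)$. These have the required property once $\delta$ is small enough.
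\end{proof}

\subsection{Splitting a Box}
Let $T$ be a lattice cycle in a box $Q$. After translating and permuting coordinates, we can assume that $Q=\prod_j[0,s_j]$ and that $s:=s_1$ is the longest side. Fix an integer $h$ with $1\leq h\leq s$. For an integer $t\in[s/4,3s/4]$, set $H_t:=Q\cap\{x_1=t\}$. The \textbf{coarse grid} on $H_t$ is obtained by dividing each interval $[0,s_j]$, for $j\geq2$, at the multiples of $h$. It has at most $(5s/h)^{d-1}$ faces in total.

We shall move lattice chains in $H_t$ onto the coarse grid by averaging over shifts, as in White's proof of the deformation theorem \cite{White99}. Take $\theta=(\theta_2,\dotsc,\theta_d)\in\{0,\dotsc,h-1\}^{d-1}$. Let $\rho_j:[0,s_j]\to[0,s_j]$ be affine between consecutive integers, with
\[
\rho_j(u):=\min\bigl\{s_j,\,h\lfloor(u+\theta_j)/h\rfloor\bigr\}\qquad\text{for integers $u$}.
\]
Let $\Phi_j$ apply $\rho_j$ to the $j$-th coordinate, and let $K_jS$ be the current swept out by a lattice chain $S$ under the affine homotopy from the identity to $\Phi_j$. Set
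\begin{align*}
\Phi^\theta&:=\Phi_d\circ\dots\circ\Phi_2, & K^\theta&:=\sum_{j=2}^dK_j\,(\Phi_{j-1}\circ\dots\circ\Phi_2)_*,
\end{align*}
where the empty composition is the identity.

\begin{lemma}\label{lm:Round}
Let $S$ be a lattice chain in $H_t$. Then $K^\theta S$ is a lattice chain in $H_t$, the chain $\Phi^\theta_*S$ is an integer combination of faces of the coarse grid, and
\begin{equation}\label{Homotopy}
\Phi^\theta_*S-S=\partial K^\theta S+K^\theta\partial S.
\end{equation}
Furthermore, there is $\theta$ with $\Mbf(\Phi^\theta_*S)+\Mbf(K^\theta S)/h\leq d\,\Mbf(S)$.
\end{lemma}

\begin{proof}
A cell on which $x_j$ is constant is translated by $\Phi_j$ through an integer distance of at most $h$, and $K_j$ sends it to the corresponding prism. A cell parallel to the $j$-th axis is sent to zero by $K_j$. It is collapsed by $\Phi_j$ for all but at most one value of $\theta_j$. For that value, its $j$-th side is stretched onto an interval of the coarse grid, which has length at most $h$. This proves the first two assertions, and \eqref{Homotopy} is the sum of the homotopy formulae for $\Phi_2,\dotsc,\Phi_d$.

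The same description shows that $\Mbf(K_jS)\leq h\,\Mbf(S)$, and that the average of $\Mbf((\Phi_j)_*S)$ over $\theta_j$ is at most $\Mbf(S)$. Averaging successively, we find that the mean of $\Mbf(\Phi^\theta_*S)+\Mbf(K^\theta S)/h$ over $\theta$ is at most $d\,\Mbf(S)$.
\end{proof}

Let $T^-$ be the part of $T$ formed by the cells contained in $\{x_1\leq t\}$. Since $T$ is a cycle, $\partial T^-$ is supported in $H_t$. A \textbf{splitting} of $(Q,T)$ is a triple $(t,\theta,G)$, where $G$ is an integer combination of $(k-1)$-faces of the coarse grid, such that
\[
T_1:=T^-+K^\theta\partial T^-+G
\]
is a cycle. In this case, $T_1$ and $T_2:=T-T_1$ are lattice cycles in the boxes $Q_1:=Q\cap\{x_1\leq t\}$ and $Q_2:=Q\cap\{x_1\geq t\}$ respectively.

\begin{proposition}\label{pp:Split}
There is a constant $C_0$, depending only on $d$, with the following property: If $s\geq8$, then there is a splitting of $(Q,T)$ such that the coefficients of $G$ are at most $C_0\FI(T)$ in absolute value and
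\[
\FI(T_1)+\FI(T_2)\leq\Bigl(1+\frac{C_0h}{s}\Bigr)\FI(T).
\]
\end{proposition}

\begin{proof}
Let $R$ be a minimiser with boundary $T$ and support in $Q$. By slicing, there is a non-integer $\tau\in(s/4+1,3s/4)$ such that $R^-:=R\res\{x_1<\tau\}$ is an integral current and
\begin{align*}
\partial R^-&=T\res\{x_1<\tau\}+S_\tau, & \Mbf(S_\tau)&\leq4\FI(T)/s,
\end{align*}
where $S_\tau$ is an integral current in $Q\cap\{x_1=\tau\}$. Set $t:=\lfloor\tau\rfloor$ and
\[
\kappa(x):=(\min\{x_1,t\},x_2,\dotsc,x_d).
\]
The part of $T$ in $\{t<x_1<\tau\}$ is parallel to the first axis. It is therefore collapsed by $\kappa$, and it sweeps out the zero current under the affine homotopy from the identity to $\kappa$. With $S:=\kappa_*S_\tau$, the homotopy formula for the cycle $\partial R^-$ yields $W_1\in\Irm_k(\R^d)$ such that
\begin{align*}
T^-+S&=\partial(R^-+W_1), & \Mbf(W_1)&\leq\Mbf(S_\tau)=\Mbf(S).
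\end{align*}
In particular, $\partial S=-\partial T^-$ is a lattice chain. Proposition \ref{pp:Deform}, applied in $H_t$, gives $S=\tilde S+\partial W_2$ with $\Mbf(\tilde S)+\Mbf(W_2)\leq C\,\Mbf(S)$.

Now choose $\theta$ for $\tilde S$ as in Lemma \ref{lm:Round} and set $G:=\Phi^\theta_*\tilde S$. Each $(k-1)$-face of the coarse grid has volume at least $1$, so the coefficients of $G$ are bounded by $\Mbf(G)\leq C\,\FI(T)$. By \eqref{Homotopy} and the identity $\partial\tilde S=-\partial T^-$,
\[
T_1=T^-+\tilde S+\partial K^\theta\tilde S=\partial(R^-+W),\qquad W:=W_1-W_2+K^\theta\tilde S.
\]
Hence $(t,\theta,G)$ is a splitting and $T_2=\partial(R-R^--W)$. We conclude that
\[
\FI(T_1)+\FI(T_2)\leq\Mbf(R)+2\Mbf(W)\leq\FI(T)+\frac{Ch}{s}\FI(T).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{tm:Scheme}}

\begin{proof}
Take $\delta\in(0,1)$ with $(1+\delta)^2\leq1+\varepsilon$. Choose an integer $j_0\geq4$ such that
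\begin{equation}\label{Tail}
\exp\Bigl(6dC_0\sum_{j\geq j_0}j^{-2}\Bigr)\leq1+\delta,
\end{equation}
and set $s_0:=2^{j_0}$. Let $P_1,\dotsc,P_q$ and $w_1,\dotsc,w_q$ be given by Lemma \ref{lm:List} for $s_0$ and $\delta$. This finite list does not depend on the input and is built into the algorithm. The output will be an integer combination of lattice translates of the $P_i$. Its \emph{cost} is the corresponding combination of the weights, which bounds its mass from above. The cone construction gives $\FI(T)\leq\Theta:=dn^2$.

The algorithm is recursive and starts from $([0,n]^d,T)$. Suppose that it is given a lattice cycle $T'$ in a box $Q$ with longest side $s$.
\begin{enumerate}
\item If $s\leq s_0$, it translates $Q$ into $[0,s_0]^d$ and tries all combinations $\sum_im_iP_i$ with integers $m_i\geq0$ and cost at most $4\Theta$. Among those whose boundary is the translate of $T'$, it returns a cheapest one, translated back.
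\item If $s>s_0$, it sets $j:=\lfloor\log s\rfloor$ and $h:=\lceil s/j^2\rceil$. It then tries all splittings of $(Q,T')$ in which the coefficients of $G$ are at most $2C_0\Theta$ in absolute value. For each of them, it calls itself on $(Q_1,T_1)$ and $(Q_2,T_2)$ and adds the results. It returns a cheapest sum.
\end{enumerate}
A call which finds no candidate reports failure, and any splitting which leads to failure is discarded. By induction, every chain that is returned has the prescribed boundary.

To estimate the cost, consider the binary tree obtained by using the splitting from Proposition \ref{pp:Split} at every step. Each splitting shrinks the longest side by a factor of at most $3/4$, and $(3/4)^3<1/2$. Along any branch there are thus at most $3d$ splittings with $2^j\leq s<2^{j+1}$. For these we have $j\geq j_0\geq4$, so $s\geq j^2$ and $h/s\leq2/j^2$. By \eqref{Tail}, the product of the factors $1+C_0h/s$ along any branch is at most $1+\delta$. Induction from the leaves now gives
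\begin{equation}\label{Leaves}
\sum_{\text{leaves }T'}\FI(T')\leq(1+\delta)\FI(T)\leq2\Theta.
\end{equation}
The cycle at each node is the sum of the cycles at the leaves below it, so its integral filling volume is at most $2\Theta$. Hence all splittings in this tree are tried in step (2), and the combinations which Lemma \ref{lm:List} provides for its leaves are tried in step (1). The algorithm therefore succeeds, and by \eqref{Leaves} its output costs at most $(1+\delta)^2\FI(T)$.

It remains to bound the running time. Since $s/h\leq(\log n)^2$, the number of triples tried in one call is at most
\[
n^d\,(4C_0\Theta+1)^{(5s/h)^{d-1}}\leq\exp\bigl(C(\log n)^{2d-1}\bigr).
\]
The recursion has depth at most $C\log n$, so there are at most $\exp(C(\log n)^{2d})$ calls. Each cycle that occurs has at most $(2n+1)^d$ coefficients, whose bit length grows by at most $C\log n$ per level. A triple can therefore be processed in time $n^C$. Finally, step (1) takes time polynomial in $n$, with degree and coefficients depending only on $d$ and $\varepsilon$, and this is at most $C_\varepsilon\exp((\log n)^2)$. Multiplying these bounds completes the proof.
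\end{proof}

\begin{remark}
Theorem \ref{tm:Scheme} also applies to a closed polygon $\Gamma$ with at most $n$ vertices in $\{0,\dotsc,n\}^d$, at the price of a small additive error. Dilate $\Gamma$ by $\lambda\in\N$ and replace each side by a monotone lattice path which stays within distance $C$ of it. The difference bounds a polyhedral chain of mass at most $C\lambda n^2$. For $\varepsilon\leq1$, applying the theorem and scaling back gives a filling of $\Gamma$ of mass at most $(1+\varepsilon)\FI(\Gamma)+Cn^2/\lambda$, in time quasi-polynomial in $\lambda n$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AHT} I.~Agol, J.~Hass, and W.~Thurston. The computational complexity of knot genus and spanning area. \emph{Trans. Amer. Math. Soc.}, 358:3821--3850, 2006.

\bibitem{Arora} S.~Arora. Polynomial time approximation schemes for Euclidean traveling salesman and other geometric problems. \emph{J. ACM}, 45:753--782, 1998.

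\bibitem{BK} P.~Berman and M.~Karpinski. On some tighter inapproximability results. In \emph{Automata, Languages and Programming}, Lecture Notes in Comput. Sci. 1644, pages 200--209. Springer, 1999.

\bibitem{BRT} P.~Bonicatto, F.~Rindler, and H.~Turnbull. On the strict approximation of currents and space-time trajectories. arXiv:2610.29981, 2026.

\bibitem{BMN} G.~Borradaile, W.~Maxwell, and A.~Nayyeri. Minimum bounded chains and minimum homologous chains in embedded simplicial complexes. In \emph{36th International Symposium on Computational Geometry}, 2020.

\bibitem{CF} C.~Chen and D.~Freedman. Hardness results for homology localization. \emph{Discrete Comput. Geom.}, 45:425--448, 2011.

\bibitem{DHK} T.~K. Dey, A.~N. Hirani, and B.~Krishnamoorthy. Optimal homologous cycles, total unimodularity, and linear programming. \emph{SIAM J. Comput.}, 40:1026--1044, 2011.

\bibitem{DH} N.~M. Dunfield and A.~N. Hirani. The least spanning area of a knot and the optimal bounding chain problem. In \emph{27th Annual Symposium on Computational Geometry}, pages 135--144, 2011.

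\bibitem{Epstein} D.~B.~A. Epstein, J.~W. Cannon, D.~F. Holt, S.~V.~F. Levy, M.~S. Paterson, and W.~P. Thurston. \emph{Word Processing in Groups}. Jones and Bartlett, 1992.

\bibitem{Fed69} H.~Federer. \emph{Geometric Measure Theory}. Springer, 1969.

\bibitem{Fed74} H.~Federer. Real flat chains, cochains and variational problems. \emph{Indiana Univ. Math. J.}, 24:351--407, 1974.

\bibitem{FF} H.~Federer and W.~H. Fleming. Normal and integral currents. \emph{Ann. of Math.}, 72:458--520, 1960.

\bibitem{Karp} R.~M. Karp. Reducibility among combinatorial problems. In \emph{Complexity of Computer Computations}, pages 85--103. Plenum, 1972.

\bibitem{Morgan} F.~Morgan. Area-minimizing currents bounded by higher multiples of curves. \emph{Rend. Circ. Mat. Palermo}, 33:37--46, 1984.

\bibitem{Filling} \emph{Normal and integral filling norms}. Preprint, arXiv:2612.18885, 2026.

\bibitem{Papa} C.~H. Papadimitriou. The Euclidean travelling salesman problem is NP-complete. \emph{Theoret. Comput. Sci.}, 4:237--244, 1977.

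\bibitem{Parks} H.~R. Parks. Explicit determination of area minimizing hypersurfaces. \emph{Duke Math. J.}, 44:519--534, 1977.

\bibitem{Sullivan} J.~M. Sullivan. \emph{A Crystalline Approximation Theorem for Hypersurfaces}. PhD thesis, Princeton University, 1990.

\bibitem{Trevisan} L.~Trevisan. When Hamming meets Euclid: the approximability of geometric TSP and Steiner tree. \emph{SIAM J. Comput.}, 30:475--485, 2000.

\bibitem{White84} B.~White. The least area bounded by multiples of a curve. \emph{Proc. Amer. Math. Soc.}, 90:230--232, 1984.

\bibitem{White99} B.~White. The deformation theorem for flat chains. \emph{Acta Math.}, 183:255--271, 1999.

\bibitem{LCYoung} L.~C. Young. Some extremal questions for simplicial complexes V. The relative area of a Klein bottle. \emph{Rend. Circ. Mat. Palermo}, 12:257--274, 1963.

\bibitem{RYoung} R.~Young. Quantitative nonorientability of embedded cycles. \emph{Duke Math. J.}, 167:41--108, 2018.

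\end{thebibliography}

\end{document}
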